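# Beyond $1-1/e$ for Online Matching in the Probe-Commit Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study edge-weighted online bipartite matching when an arriving vertex has to probe its edges, subject to a patience value or any downward-closed constraint, and a successful probe is binding. For independent types with known distributions and random order arrivals, Borodin and MacRury obtained the ratio $1-1/e$ against the offline adaptive benchmark. They asked whether this can be exceeded, even for identical distributions. We show that it can, and we find the optimal ratio in three cases.

- For known independently distributed (i.d.) instances in random order, we obtain $1-1/e+\delta$ for an absolute constant $\delta>0$. When each vertex's total success probability vanishes, we obtain $\alpha\approx0.70042$.
- For known i.i.d. instances with many arrivals, we obtain $0.67$. The ratio rises to $\alpha$ under a substitutes condition, and to the optimal $1-e^{1-e}\approx0.8206$ for vertex weights and arbitrary constraints.
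- No algorithm beats $\alpha$, even on i.i.d. instances with patience values which satisfy both the vanishing and the substitutes conditions.

Our main tool is a relaxation of the adaptive benchmark built from mixed discriminants.

## 1 Introduction

In matching with probing and commitment, introduced by Chen et al. [CIK+], an edge must be tested before it is used, tests are limited, and a successful test cannot be undone. Bansal et al. [BGL+] posed the online version, in which buyers are drawn i.i.d. from a known distribution and each considers a bounded number of offers. Their ratio of $0.12$ was raised by Adamczyk et al. [AGM], and then to $0.46$ by Brubach et al. [BSSX].

Borodin and MacRury [BM] reached $1-1/e$. Their result allows non-identical distributions in random order and all downward-closed probing constraints. Brubach et al. [BGMS] independently obtained the i.i.d. ratio against a weaker benchmark. To our knowledge, $1-1/e$ has remained the best ratio for general patience values, even for i.i.d. arrivals. See [DGM, PT] for recent work on the offline problem.

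Much more is known without probing. Yan [Yan] passed $1-1/e$ for i.i.d. arrivals, and Chen et al. [CHLT] obtained $0.641$ for non-identical distributions in random order. Dütting, Feldman and Molina [DFM] proved that the expected optimum under Poisson arrivals equals the expected value of a transportation LP with exponential capacities. They deduced the unweighted ratio $1-e^{1-e}$, matching the hardness result of [CGPV]. For edge weights, Afshinmehr and Ashuri [AA] then obtained $0.7002$. Feldman and Molina [FM] obtained $\alpha\approx0.70042$ and showed that the optimum is below $\gamma\approx0.70131$.

These arguments do not cover probing. The benchmark is now an adaptive policy which sees all types and may interleave the probes of different vertices. Offline vertices can also be complements: losing one neighbour may cause a buyer to abandon another, even with patience $2$ [BM]. We develop a relaxation which tolerates both features.

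## 2 Preliminaries

A **known i.d. instance** has offline vertices $U$, a finite set of types, and online vertices $1,\dots,n$. Vertex $i$ independently has type $b$ with probability $r_i(b)$. The instance is **i.i.d.** if all $r_i$ equal one distribution $r$.

A type $b$ specifies weights $w_{bu}\ge0$, edge probabilities $p_{bu}$, and a family $\mathcal C_b$ of strings of distinct offline vertices which it may probe. This family is **downward-closed**, meaning closed under deleting and permuting entries. **Patience** $\ell_b$ allows all strings of length at most $\ell_b$. The instance is **vertex-weighted** if $w_{bu}$ depends only on $u$.

Edges are active independently. An algorithm probes only edges with free endpoints, and must match every active edge it finds. It may also **simulate** a probe with a coin toss, so permission to decline an active edge would add nothing.

An online algorithm learns the index and type of each vertex on arrival, and finishes with it before the next arrival. In the **random order model (ROM)**, we may assume that the arrival times are independent and uniform on $[0,1]$, since the algorithm can generate sorted times itself.

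We write $|z|$ for the sum of the coordinates of $z$ and $\mathbf 1_S$ for an indicator vector. Products of vectors are coordinatewise. The random set $S(p)$ contains each $u\in U$ independently with probability $p$.

**Plans.** A vertex which probes a string in order **proposes** to its first active neighbour. Let $P_b\subseteq\mathbb R_+^U$ be the convex hull of the vectors of proposal probabilities of strings in $\mathcal C_b$. Simulating the probe to $u$ zeroes that coordinate and preserves the others, so $P_b$ is downward-closed.

A **plan** is a vector $y=(y_{ibu})$ with $(y_{ibu})_u\in r_i(b)P_b$ for all $i,b$. Vertex $i$ **plays** $y$ by probing a random string, chosen so that it has type $b$ and proposes to $u$ with probability $y_{ibu}$. Probes whose success we would reject are simulated. Put $y_{iu}=\sum_b y_{ibu}$, and call $L_u(y)=\sum_i y_{iu}$ the **load** on $u$. For $c\in\mathbb R_+^U$, define
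$$f(c)=\max\{w\cdot y:\ y\text{ is a plan and }L_u(y)\le c_u\text{ for all }u\}.$$
This function is nondecreasing and concave, and $f(\mathbf 1)$ is the configuration LP of [BM]. For prices $X\in\mathbb R^U$, define the **utilities**
$$h_b(X)=\max_{z\in P_b}z\cdot(w_b-X),\qquad h_i=\sum_b r_i(b)h_b .$$
LP duality gives
$$f(c)=\min_{X\ge0}\Big(\sum_i h_i(X)+c\cdot X\Big).\tag{2.1}$$

### 2.1 Benchmark

An offline probing algorithm knows all types, but no edge states, and may probe edges adaptively in any order. The **offline adaptive benchmark** $\mathrm{OPT}$ is the largest expected weight of such an algorithm.

Given a possibly randomized offline algorithm, let $x_{ibu}$ be the probability that $i$ has type $b$ and is matched to $u$. We call $x$ an **offline plan**. It is indeed a plan: once the types, the coins and the edge states of the other vertices are fixed, $i$ follows one string until its first success. Its loads are at most $1$. By simulation, its restriction to any subsets of the online and offline vertices is again an offline plan.

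## 3 Contributions and Techniques

We first recall the constant $\alpha$. For $c\in(0,1)$ and measurable $a:[0,1]\to[0,1]$, put
$$(T_ca)(t)=1-\int_0^1\Big(c-\int_t^1\min\{1,a(s)/q\}\,ds\Big)_+dq .$$

**Fact 3.1** ([FM, Section 3.3], with time reversed). *The iterates of the monotone operator $T_c$ converge to its unique fixed point $a_c$. The function $c\mapsto\int_0^1a_c-c$ is strictly decreasing and has a zero $\alpha$.*

Their numerical evaluation gives $\alpha\approx0.70042$. Our results are summarized below, with new bounds in bold. The i.i.d. ratios are limits as $n\to\infty$.

| Instances | Algorithm | Hardness |
|---|---|---|
| Known i.d., ROM | $1-1/e\to\boldsymbol{1-1/e+\delta}$ | $\gamma\to\boldsymbol\alpha$ |
| Known i.d., ROM, vanishing | $1-1/e\to\boldsymbol\alpha$ | $\boldsymbol\alpha$ |
| Known i.i.d. | $1-1/e\to\mathbf{0.67}$ | $\gamma\to\boldsymbol\alpha$ |
| Known i.i.d., substitutes | $1-1/e\to\boldsymbol\alpha$ | $\gamma\to\boldsymbol\alpha$ |
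| Known i.i.d., vertex weights | $1-1/e\to\boldsymbol{1-e^{1-e}}$ | $1-e^{1-e}$ [CGPV] |

**Known I.D. Instances.** Our first theorem answers the question of [BM] in its full generality.

**Theorem 3.2.** *There is an absolute constant $\delta>0$ such that every known i.d. instance admits a $(1-1/e+\delta)$-competitive algorithm in the ROM.*

Our $\delta$ is very small, and we do not claim that this algorithm is efficient.

**Known I.I.D. Instances.** An instance has **substitutes** if every $h_b$ is submodular on $\mathbb R^U$. This covers any mixture of types with unit patience, types with unbounded patience, and types with arbitrary patience whose nonzero edge probabilities are equal.

**Theorem 3.3.** *Every known i.i.d. instance admits a $(1-n^{-1/2})\Gamma$-competitive algorithm, where*

1. *$\Gamma=0.67$ in general;*
2. *$\Gamma=\alpha$ if the instance has substitutes;*
3. *$\Gamma=1-e^{1-e}$ if the instance is vertex-weighted.*

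The first two algorithms solve $O(n+|U|)$ configuration LPs in expectation. For patience values, each takes polynomial time [BM].

**A Tight Ratio.** Call an instance **$\varepsilon$-small** if the edge probabilities along every permitted string sum to at most $\varepsilon$. This includes the vanishing regime which [BM] consider for worst-case instances.

**Theorem 3.4.** *Every $\varepsilon$-small known i.d. instance admits an $(\alpha-O(\varepsilon^{1/3}))$-competitive algorithm in the ROM.*

**Theorem 3.5.** *For all $\Gamma>\alpha$ and $\varepsilon>0$, there are $\varepsilon$-small i.i.d. instances with patience values, substitutes and arbitrarily large $n$ on which no online algorithm is $\Gamma$-competitive.*

These hard instances are invariant under permutations of $U$. Without probing, the optimal ratio on such instances is $\gamma>\alpha$ [FM]. Probing therefore makes this class strictly harder.

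### 3.1 An Overview of Our Techniques

Give the offline vertices independent exponential capacities, and consider the optimal prices in (2.1). After smoothing, their density contains the determinant of a sum of positive semidefinite Hessians. Its power series in the arrival rates has nonnegative coefficients, much as with the mixed discriminants in [MSS]. Each coefficient is thus a price distribution for a fixed list of vertices. These distributions define a potential which is affine in each vertex and cannot increase in expectation under a probe.

This extends one direction of the identity of [DFM] to adaptive probing. For i.i.d. instances we then run the algorithm of [FM], with a new schedule and analysis when offline vertices may be complements.

For non-identical distributions, the potential shows that a well-spread offline plan is flexible: its loads can respond to random signs while its mean stays fixed. We extract such signs from the first half of the arrivals, and use them to postpone load on vertices which are still free.

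## 4 Relaxing the Offline Adaptive Benchmark via Random Prices

Throughout, $\Theta=(\Theta_u)_{u\in U}$ has independent $\mathrm{Exp}(1)$ coordinates unless stated otherwise. The **Poisson version** of an i.i.d. instance has arrivals of type $b$ at rate $nr(b)$ on $[0,1]$. Denote its benchmark by $\mathrm{OPT}_{\rm Poi}$.

**Theorem 4.1.** $\mathrm{OPT}_{\rm Poi}\le\mathbb E f(\Theta)$.

### 4.1 Constructing the potential

A **demand function** is a smooth convex $h:\mathbb R^U\to[0,\infty)$ whose **demand** $m=-\nabla h$ satisfies $m\ge0$, $|m|\le1$, and $m_u(X)=0$ whenever $X_u$ exceeds some constant.

Fix $\tau>0$. Let $\tilde h$ be the convolution of $h$ with a fixed smooth symmetric probability density supported in $[-\tau,\tau]^U$. For arbitrary real weights, $\tilde h_b$ is a demand function whose demand $m$ lies in $P_b$, and
$$h_b\le\tilde h_b\le h_b+\tau,\qquad \tilde h_b(X)+m(X)\cdot X\le w_b\cdot m(X)+\tau.\tag{4.1}$$
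The last inequality follows from convexity and $\tilde h_b(w_b)\le\tau$.

Fix **capacities** $k\in\{1,2\}^U$. In this section the $\Theta_u$ are independent $\mathrm{Gamma}(k_u)$ variables. Put $s_u=e^{-X_u/\tau}$. For finitely many demand functions $h_j$ and rates $\lambda_j\ge0$, define
$$H(X)=\tau|s|+\sum_j\lambda_jh_j(X),\qquad F(\lambda)=\mathbb E\min_{X\in\mathbb R^U}\big(H(X)+\Theta\cdot X\big).$$
Let $K_\lambda$ be a multiset containing an independent $\mathrm{Poisson}(\lambda_j)$ number of copies of each $h_j$.

**Lemma 4.2.** *To every finite multiset $K$ of demand functions one can assign a number $\Psi(K)$ and a probability measure $\mu_K$ on $\mathbb R^U$ such that:*

1. $\mathbb E\Psi(K_\lambda)=F(\lambda)$.
2. *$\Psi(K+h)-\Psi(K)=\int h\,d\mu_K$. In particular, $\Psi$ is monotone and affine in each member.*
3. $\Psi(K)\le\tau|U|+\sum_{j\in K}\int(h_j+m_j\cdot X)\,d\mu_{K-j}$.
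4. *$Y_u(K)+\int s_u\,d\mu_K=k_u$, where $Y_u(K)=\sum_{j\in K}\int m_{ju}\,d\mu_{K-j}$.*

*Proof.* Identify $K$ with its vector of multiplicities. When $e^{|\lambda|}G(\lambda)$ is an everywhere convergent power series, write $G[K]$ for its coefficient of $\lambda^K/K!$. Then
$$G(\lambda)=\mathbb E\,G[K_\lambda],\qquad(\lambda_jG)[K]=K_jG[K-j],\qquad(\partial_jG)[K]=G[K+j]-G[K].\tag{4.2}$$

The Hessian of $H$ is positive definite, and $H+\Theta\cdot X$ is coercive for $\Theta>0$. Hence
$$c(X)=-\nabla H(X)=s+\sum_j\lambda_jm_j$$
is a diffeomorphism onto $(0,\infty)^U$. The minimizer $X=c^{-1}(\Theta)$ has a density $D_\lambda$, where
$$e^{|\lambda|}D_\lambda(X)=e^{-|s|}\prod_je^{\lambda_j(1-|m_j|)}\prod_uc_u^{k_u-1}\cdot\det\Big(\mathrm{diag}(s/\tau)+\sum_j\lambda_j\nabla^2h_j\Big).\tag{4.3}$$

Every factor has nonnegative coefficients in $\lambda$. For the exponentials, this holds because $|m_j|\le1$. For the determinant, write each matrix as a sum of matrices $vv^{\mathsf T}$ and apply Cauchy–Binet.

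Let $\mu_K$ have density $D(X)[K]\ge0$. Since $\int D_\lambda=1$, Tonelli's theorem shows that each $\mu_K$ has mass $1$. More generally, $(\mathbb E\phi(X))[K]=\int\phi\,d\mu_K$ whenever $\phi(X)$ is integrable for every $\lambda$. This covers all $\phi$ of polynomial growth in $s$ and $X$, because $s_u\le\Theta_u$ and $X_u\le\max\{\mathrm{const},-\tau\ln\Theta_u\}$.

Substituting $\Theta=c(X)$ gives
$$F(\lambda)=\mathbb E\Big[\tau\sum_us_u(1-\ln s_u)+\sum_j\lambda_j(h_j+m_j\cdot X)\Big].$$
We may therefore define $\Psi(K)=F[K]$. Both $\Psi(K)$ and $\mu_K$ depend only on the multiset, since listing a function twice amounts to substituting $\lambda_j=\lambda_j'+\lambda_j''$.

Item 1 follows from (4.2). Item 3 follows from the last display and $s(1-\ln s)\le1$. For items 2 and 4, take coefficients in the envelope identity $\partial_jF=\mathbb Eh_j(X)$ and in $\mathbb Ec_u(X)=k_u$. ∎

**Lemma 4.3.** *Let $k=\mathbf 1$. Fix the types of the online vertices, give the edges arbitrary real weights, and let $K$ consist of the smoothed utilities. Every offline probing algorithm earns at most $\Psi(K)$ in expectation.*

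*Proof.* Represent a free online vertex by its utility $h$ over the permitted continuations of its probes so far. Represent a vertex matched to $u$ through an edge $e$ by $g_e(X)=(w_e-X_u)_+$. The potential is $\Psi$ of the smoothed representatives.

Suppose that $e$ is probed next, and that failure would change $h$ to $h'$. Then
$$h\ge p_eg_e+(1-p_e)h'.$$
Indeed, when $w_e\ge X_u$, one may probe $e$ and then continue optimally. Otherwise $g_e=0$ and $h\ge h'\ge0$. Smoothing preserves this inequality, so the potential is a supermartingale by Lemma 4.2(2).

It remains to bound the final potential from below. Deleting the free vertices cannot increase it. Let $\gamma_0$ be Euler's constant. Then
$$\Psi(\emptyset)=\tau\sum_u\mathbb E[\Theta_u(1-\ln\Theta_u)]=\gamma_0\tau|U|.$$
Insert the matched edges one by one. When $e$ is inserted, no earlier function depends on its coordinate $X_u$. For those functions, $X_u=-\tau\ln\Theta_u$ at every $\lambda$, so $X_u$ has mean $\gamma_0\tau$ under the corresponding $\mu$. Since $\tilde g_e\ge w_e-X_u$, the insertion adds at least $w_e-\gamma_0\tau$. The final potential is therefore at least the weight of the matching. ∎

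*Proof of Theorem 4.1.* Take $k=\mathbf 1$ and the functions $\tilde h_b$ with rates $\lambda_b=nr(b)$. Lemmas 4.3 and 4.2(1) give $\mathrm{OPT}_{\rm Poi}\le F(\lambda)$. By (2.1) and (4.1), $F(\lambda)\le\mathbb Ef(\Theta)+\tau(|U|+n)$. Let $\tau\to0$. ∎

### 4.2 Raising one capacity

For non-identical distributions we need one more property. Summing over ordered pairs of distinct members of $K$, put
$$Q_u(K)=\sum_{i\ne j}\int m_{iu}m_{ju}\,d\mu_{K-i-j}.$$

**Lemma 4.4.** *Suppose that $k_u=1$. Raise $k_u$ to $2$, and raise all weights at $u$ by $A\ge0$, so that each $h_j(X)$ becomes $h_j(X-Ae_u)$. Then $\Psi(K)$ increases by at least $A\big(Y_u(K)+\tfrac12Q_u(K)\big)-2\tau$.*

*Proof.* Let $\Lambda=\sum_j\lambda_jm_{ju}=\Theta_u-s_u$. By (4.2), $(\mathbb E\Lambda)[K]=Y_u(K)$ and $(\mathbb E\Lambda^2)[K]=Q_u(K)$. Differentiating $c(X)=\Theta$ gives
$$\Lambda':=\frac{\partial\Lambda}{\partial\Theta_u}=1-\frac{s_u}{\tau}(\nabla^2H)^{-1}_{uu}=\frac{\det\big(\nabla^2H-(s_u/\tau)e_ue_u^{\mathsf T}\big)}{\det\nabla^2H}.$$
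The denominator cancels the determinant in (4.3). The numerator has the same form as that determinant, with one entry of $\mathrm{diag}(s/\tau)$ removed. Hence, for any capacities and demand functions,
$$(\mathbb E[s_u\Lambda'])[K]\ge0.\tag{4.4}$$

First raise the capacity, using subscripts for the value of $k_u$. Integration by parts in $\Theta_u$ gives
$$F_2-F_1=\mathbb E_2X_u,\qquad \mathbb E_2\Lambda-\mathbb E_1\Lambda=\mathbb E_1[\Theta_u\Lambda'],\qquad\tfrac12\mathbb E_1\Lambda^2=\mathbb E_1[\Lambda\Lambda'].$$
Since $X_u\ge-\tau s_u$, the first identity and Lemma 4.2(4) show that $\Psi(K)$ falls by at most $2\tau$. Subtracting the third identity from the second and using (4.4) shows that $Y_u(K)$ rises by at least $Q_u(K)/2$.

Now raise the weights by $\beta\in[0,A]$. The envelope identity gives $\partial_\beta F=\mathbb E\Lambda$, and differentiating $c(X)=\Theta$ in $\beta$ gives $\partial_\beta\Lambda=s_u\Lambda'/\tau$. Integrate both identities in $\beta$ and take coefficients, which Tonelli's theorem permits. The increase in $\Psi(K)$ is $\int_0^AY_u(K)\,d\beta$, and the integrand is nondecreasing by (4.4). ∎

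## 5 Known I.D. Instance Model

Let $\zeta\le1/100$ be a small absolute constant, fixed in Section 5.2. Given an offline plan $x$, call $u$ **regular** if $L_u(x)\ge1-\zeta$ and $x_{iu}\le\zeta$ for every $i$. Put $W_u=\sum_{i,b}w_{bu}x_{ibu}$.

**Lemma 5.1.** *Some online algorithm earns at least $(1-1/e)\,w\cdot x+\frac{\zeta^2}{176}\sum_{u\text{ irregular}}W_u$.*

**Lemma 5.2.** *There is an absolute constant $c_0\in(0,1/e)$ such that, if every $u$ is regular, some online algorithm earns at least $(1-1/e+c_0)\,w\cdot x$.*

*Proof of Theorem 3.2.* Let $x$ be the benchmark's plan. If irregular vertices carry at least a $c_0/2$ fraction of $\mathrm{OPT}$, apply Lemma 5.1. Otherwise delete them and apply Lemma 5.2. This gives the ratio $(1-1/e+c_0)(1-c_0/2)\ge1-1/e+c_0/2$. ∎

*Proof of Lemma 5.1.* We use the contention resolution scheme of [LS], and delay one large item as in [CHLT]. All vertices play $x$. A proposal from $i$ to $u$ at time $t$ is activated with probability $g_i(t)=e^{-tx_{iu}}$, and $u$ accepts its first activated proposal. A proposal from $i$ is accepted with probability
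$$\int_0^1g_i(t)\prod_{j\ne i}\Big(1-x_{ju}\int_0^tg_j\Big)dt=\int_0^1e^{-tL_u(x)}dt\ge1-\frac1e+\frac{1-L_u(x)}4 .$$
This suffices unless some vertex, say vertex $1$, has $\xi=x_{1u}>\zeta$. In that case add
$$\tfrac{\xi}{11}e^{(1-\xi)t}\big(2\cdot\mathbf 1_{[3/4,1]}(t)-\mathbf 1_{[0,1/4]}(t)\big)$$
to $g_1$. The result stays in $[0,1]$, since $1-e^{-3\xi/4}\ge\xi/2\ge2e\xi/11$ and $e^{-1/4}\ge e^{1/4}/11$.

Vertex $1$ is now accepted with probability at least $\int_0^1g_1(t)e^{-(1-\xi)t}dt=1-1/e+\xi/44$. Put $\psi(s)=\int_0^{1-s}e^{-(1-\xi)t}dt$. Every other vertex is accepted with probability at least
$$\int_0^1e^{-(1-\xi)t}\Big(1-\xi\int_0^tg_1\Big)dt=1-\frac1e+\frac{\xi^2}{11}\Big(\int_0^{1/4}\psi-2\int_{3/4}^1\psi\Big).$$
Since $\psi\ge1/2$ on $[0,1/4]$ and $\psi(s)\le1-s$, the last bracket is at least $1/16$. ∎

### 5.1 Regular plans are flexible

Let $\sigma$ be uniform on $\{\pm1\}^U$. A **response** assigns to each $\sigma$ a plan $y(\sigma)$ whose loads are at most $4$. Its **mean** is $\mathbb Ey(\sigma)$.

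**Lemma 5.3.** *Suppose that every $u$ is regular for the offline plan $x$. For each $A\in\mathbb R_+^U$, there is a response with mean $x$ such that*
$$\sum_uA_u\,\mathbb E[\sigma_uL_u(y(\sigma))]\ge|A|/20.$$

*Proof.* Normalize $|A|=1$ and call the left side the *gain*. Let $g$ be the largest gain of a response with mean $x$. Take small $\kappa,\tau>0$. Below, $o(1)$ tends to zero with $\kappa$ and $\tau$ for the fixed instance, uniformly in the parameters $p$ and $\nu$. By compactness, a response whose mean is coordinatewise within $\kappa$ of $x$ has gain at most $g+o(1)$.

**A family of potentials.** Let $p\in[0,1/2]$, and let $\nu=(\nu_{ibu})$ be a real vector. Draw $R=S(p)$ and an independent uniformly random subset $K\subseteq[n]$. Use capacities $k=\mathbf 1+\mathbf 1_R$ and weights $\nu_{ibu}+A_u\mathbf 1[u\in R]$. Identify vertex $i$ with $\tilde h_i$, and set
$$\Phi(p,\nu)=2\,\mathbb E\Psi(K).$$
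Let $M_i=(M_{ibu})_{b,u}$ be the demand of $i$, split by type, at prices drawn from $\mu_{K\setminus i}$. Define the plans $y(R)=(\mathbb E[M_i\mid R])_i$ and $\bar y=\mathbb Ey(R)$. Lemma 4.2 and (4.1) give
$$L_u(y(R))=2\mathbb E[Y_u(K)\mid R]\le4,\qquad\nabla_\nu\Phi=\bar y,$$
$$\Phi(p,\nu)\le\nu\cdot\bar y+\sum_uA_u\mathbb E\big[\mathbf 1[u\in R]L_u(y(R))\big]+o(1).\tag{5.1}$$

Apply Lemma 4.3 to the restriction of $x$ to $K$, and average over types using Lemma 4.2(2). This gives $\Phi(0,\nu)\ge\nu\cdot x$. Lemma 4.4 then gives
$$\Phi(p,\nu)\ge\nu\cdot x-o(1).\tag{5.2}$$

**A derivative bound.** We claim that whenever $\|\bar y-x\|_\infty\le\kappa$,
$$\partial_p\Phi\ge B_0-o(1),\qquad\text{where }B_0=\tfrac54-\tfrac52\zeta-\tfrac72g.\tag{5.3}$$
Put $\ell_u=\mathbb E[L_u(y(R))\mid u\notin R]$ and $V_u=\sum_i\mathbb EM_{iu}^2$. We control these using two responses with mean $\bar y$.

For the first, include each $u$ with $\sigma_u=1$ in $R$ with probability $2p$, and average $y(R)$ given $\sigma$. Its gain is $\sum_uA_u(L_u(\bar y)-\ell_u)$. Therefore
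$$\sum_uA_u\ell_u\ge1-\zeta-g-o(1).\tag{5.4}$$

For the second, let vertex $i$ play
$$\mathbb E\Big[M_i\Big(1+\tfrac12\sum_u\sigma_u(M_{iu}-\bar y_{iu})\Big)\Big],$$
where the expectation is over $M_i$ only. The multiplier lies in $[0,2]$ and has mean $1$. This is thus a plan with loads at most $2L_u(\bar y)\le4$. Its gain is $\frac12\sum_uA_u\sum_i\mathrm{Var}(M_{iu})$. Since $\sum_ix_{iu}^2\le\zeta$,
$$\sum_uA_uV_u\le2g+\zeta+o(1).\tag{5.5}$$

Now condition on $u\notin R$. Draw $X\sim\mu_K$ and put $Z=\sum_{i\notin K}m_{iu}(X)$, so that $\mathbb EZ=\ell_u/2$. Two given vertices are as likely to be both inside $K$ as both outside. Under this conditioning, therefore,
$$\mathbb EQ_u(K)=\mathbb EZ^2-\mathbb E\sum_{i\notin K}m_{iu}^2\ge\frac{\ell_u^2}4-\frac{V_u}{2(1-p)}\ge\frac{2\ell_u-1}4-V_u .$$
The derivative $\partial_p\Phi$ is the sum over $u$ of the expected change in $2\Psi$ caused by adding $u$ to $R$. By Lemma 4.4,
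$$\partial_p\Phi\ge\sum_uA_u\big(\tfrac32\ell_u-\tfrac14-V_u\big)-o(1).$$
Substituting (5.4) and (5.5) proves (5.3).

**Bounding the gain.** Fix $B<B_0$ and put $J(p,\nu)=\Phi(p,\nu)-\nu\cdot x+\kappa\|\nu\|_1$. By (5.2), $J$ is coercive in $\nu$. At any minimizer in $\nu$,
$$\|\bar y-x\|_\infty\le\kappa,\qquad\nu\cdot(\bar y-x)+\kappa\|\nu\|_1=0.\tag{5.6}$$
For small $\kappa$ and $\tau$, (5.3) forces a joint minimizer of $J(p,\nu)-Bp$ to have $p=0$. Hence $J(1/2,\nu)\ge B/2-o(1)$ for every $\nu$.

Choose $\nu$ to minimize $J(1/2,\cdot)$. At $p=1/2$ we may write $\mathbf 1[u\in R]=(1+\sigma_u)/2$, so (5.1) and (5.6) give $J(1/2,\nu)\le(1+g)/2+o(1)$. It follows that $1+g\ge B_0$. Thus $\frac92g\ge\frac14-\frac52\zeta$, and $g\ge1/20$. ∎

### 5.2 Proving Lemma 5.2

Every offline vertex accepts its first proposal. Until time $1/2$, all arrivals play $x$.

**Extracting signs.** Let $D$ be the set of offline vertices matched by time $1/4$. For each $j$ arriving in $(1/4,1/2]$, form a pair consisting of its proposal and an independent *copy* drawn from $(x_{ju})_u$. Either may be empty. Replace entries lying in $D$ by the empty entry.

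Call $u$ **pivotal** if it occurs exactly once in these pairs and its partner in the pair is empty. For pivotal $u$, set $\sigma_u=1$ if it occurs as a copy, and $\sigma_u=-1$ otherwise. All other signs are fresh fair coins.

Let $\mathcal G$ record the arrivals up to time $1/2$, the set $D$, and the pairs, forgetting the order within each pair which contains a pivotal vertex. Given the arrivals and $D$, the pairs are independent and each is exchangeable. A pair contains at most one pivotal vertex. Hence $\sigma$ is uniform and independent of $\mathcal G$. Moreover, if $I_u$ indicates that $u$ is free at time $1/2$, then
$$I_u-\tfrac12\sigma_u\mathbf 1[u\text{ is pivotal}]\quad\text{is }\mathcal G\text{-measurable}.\tag{5.7}$$

Let $\beta_u=\mathbb P[u\text{ is pivotal}]$. We claim that $\beta_u\ge1/50$. A given $j$ arrives in the second quarter and draws $u$ exactly once with probability at least $\frac12x_{ju}(1-\zeta)$. By a union bound, with probability at least $1/4$ no other vertex produces $u$ by time $1/2$, as a proposal or as a copy.

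Suppose that the other draw of $j$ is $v\ne u$. Conditional on the preceding events, the vertices $l\ne j$ remain independent, and each proposes to $v$ in the first quarter with probability at least $x_{lv}/4$. So $v\in D$ with probability at least $1-e^{-(1-2\zeta)/4}\ge1/5$. Summing these disjoint events over $j$ gives $\beta_u\ge(1-\zeta)^2/40\ge1/50$.

**Using the signs.** Apply Lemma 5.3 with $A_u=\beta_uW_u$ to obtain a response $y$. Put $C_{ibu}=\mathbb E[\sigma_uy_{ibu}(\sigma)]$, and write $C_{iu}$ and $C_u$ for its sums. Then $|C_{ibu}|\le x_{ibu}$ and
$$\sum_uW_u\beta_uC_u\ge w\cdot x/1000.\tag{5.8}$$

Define $t^*$ by $2e^{-t^*}=e^{-1/2}+e^{-1}$. Let $\chi=-1$ on $(1/2,t^*]$ and $\chi=1$ on $(t^*,1]$, and put $\Sigma(t)=\int_{1/2}^t\chi$. Convexity gives $t^*<3/4$, so
$$\int_{1/2}^1\chi(t)e^{-t}dt=0,\qquad-\int_{1/2}^1\Sigma(t)e^{-t}dt=\Sigma(1)/e>0.\tag{5.9}$$
For a small constant $\eta>0$, a vertex arriving at time $t>1/2$ plays
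$$y^t=(1-\eta)x+\eta\,y(\chi(t)\sigma).$$

**Analysis.** All implied constants below are absolute. Fix $u$ and $t>1/2$, and let $\mathcal L$ be the set of vertices arriving after time $1/2$. For $N\subseteq[n]$ with $|N|\le2$, put $\Pi_N=\prod_{j\in\mathcal L\setminus N}(1-(2t-1)x_{ju})$. We claim that
$$\mathbb E\big[\mathbf 1[u\text{ is pivotal}]\,\Pi_N\mid N\subseteq\mathcal L\big]=\beta_ue^{1/2-t}+O(\sqrt\zeta).\tag{5.10}$$
The sum $\sum_{j\in\mathcal L\setminus N}x_{ju}$ has mean $1/2+O(\zeta)$ and variance $O(\zeta)$. Thus $\Pi_N$ is within $O(\sqrt\zeta)$ of $e^{1/2-t}$ in mean. Also, moving a vertex into $\mathcal L$ changes whether $u$ is pivotal only if that vertex draws $u$, or proposes to a vertex paired with $u$. This has probability $O(\zeta)$, which proves (5.10).

Given $\sigma$ and the first half, each $j\in\mathcal L$ independently proposes to $u$ before time $t$ with probability
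$$2\int_{1/2}^ty^s_{ju}\,ds=(2t-1)x_{ju}+\Delta_j(\sigma).$$
Here $\mathbb E\Delta_j=0$, $\mathbb E[\sigma_u\Delta_j]=2\eta\Sigma(t)C_{ju}$, and $\sum_j|\Delta_j|\le5\eta$.

Expand the probability of no earlier proposal to first order in the $\Delta_j$. Since $\mathbb E|y^t_{ibu}-x_{ibu}|\le2\eta x_{ibu}$, the density of matching $(i,b,u)$ at time $t$ is
$$\mathbb E\Big[I_u\Big(x_{ibu}\Pi_{\{i\}}+(y^t_{ibu}-x_{ibu})\Pi_{\{i\}}-x_{ibu}\sum_{j\in\mathcal L\setminus i}\Delta_j\Pi_{\{i,j\}}\Big)\,\Big|\,i\in\mathcal L\Big]+O(\eta^2x_{ibu}).$$
By (5.7), (5.10) and $\mathbb P[j\in\mathcal L]=1/2$, this equals
$$x_{ibu}\prod_{j\ne i}(1-tx_{ju})+\frac\eta2\beta_ue^{1/2-t}\big(\chi(t)C_{ibu}-\Sigma(t)x_{ibu}C_u\big)+O\big((\eta^2+\sqrt\zeta)x_{ibu}\big).$$
For $t\le1/2$ the density is exactly the first term, whose product is $e^{-t}+O(\zeta)$. Integrating and using (5.9), we find that $(i,b,u)$ is matched with probability at least
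$$x_{ibu}\Big(1-\frac1e+\frac{\eta\,\Sigma(1)}{2\sqrt e}\beta_uC_u-O(\eta^2+\sqrt\zeta)\Big).$$
Multiply by $w_{bu}$, sum, and apply (5.8). The ratio is $1-1/e+\Omega(\eta)-O(\eta^2+\sqrt\zeta)$. Taking $\eta$ small and $\zeta=\eta^4$ proves the lemma. ∎

## 6 Known I.I.D. Instance Model

We first pass to Poisson arrivals, using the simulation in [FM, Corollary 1.5].

**Lemma 6.1.** *A $\Gamma$-competitive algorithm for the Poisson version yields a $(1-n^{-1/2})\Gamma$-competitive algorithm for $n$ arrivals.*

*Proof.* Let $N\sim\mathrm{Poisson}(n)$ and $d=\mathbb E|N-n|/(2n)\le1/(2\sqrt n)$. By simulating missing vertices or ignoring extra ones, the benchmark with $k$ arrivals earns at least $\min\{1,k/n\}\mathrm{OPT}$. Hence $\mathrm{OPT}_{\rm Poi}\ge(1-d)\mathrm{OPT}$.

Online, draw $k$ with probability $\mathbb P[N=k]\max\{1,k/n\}/(1+d)$, and run the Poisson algorithm conditioned on $k$ arrivals. If $k\le n$, use the first $k$ real vertices. Otherwise place the real vertices in a uniformly random set of $n$ positions and simulate the rest. This retains a $\min\{1,n/k\}$ fraction of the conditional reward. Overall we earn $1/(1+d)$ times the Poisson reward, and $(1-d)/(1+d)\ge1-2d$. ∎

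A **schedule** is a positive, absolutely continuous function $a$ on $[0,1]$ with $a(0)=1$ and $\rho=-a'/a\in[0,4]$. The following is the algorithm of [FM], with the configuration LP replacing their transportation LP.

> **Algorithm 1.** Start with $S=U$. At time $t$, let $y$ be an optimal plan for $f(\rho(t)\mathbf 1_S)$.
>
> 1. An arrival of type $b$ probes so as to propose to $u$ with probability $\sum_iy_{ibu}/(nr(b))$. If it is matched to $u$, remove $u$ from $S$.
> 2. Discard each $u\in S$ at rate $\rho(t)-L_u(y)$.

Step 2 can be implemented by thinning clocks of rate $4$. Vertices leave $S$ one at a time, each at rate exactly $\rho(t)$. Thus $S$ has the law of $S(a(t))$ at time $t$, and the expected reward is
$$\mathrm{Val}(a)=\int_0^1\mathbb Ef\big(\rho(t)\mathbf 1_{S(a(t))}\big)\,dt .$$

We bound this by coupling. Suppose that the pairs $(\mathbf 1[u\in S],c_u)$ are independent across $u$, with $\mathbb P[u\in S]=a(t)$, $c_u=0$ off $S$, and $\mathbb Ec_u=-a'(t)$. Then $\mathbb E[c\mid S]=\rho(t)\mathbf 1_S$, and Jensen's inequality gives
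$$\mathbb Ef(\rho(t)\mathbf 1_S)\ge\mathbb Ef(c).\tag{6.1}$$

### 6.1 Arbitrary constraints

*Proof of Theorem 3.3(1).* Divide the range of the uniform variable $e^{-\Theta_u}$ at $0.12$, $0.24$ and $0.48$. The four classes have probabilities $\pi=(0.12,0.12,0.24,0.52)$. The conditional means of $\Theta_u$ are
$$\theta\approx(3.120264,\ 1.733969,\ 1.040822,\ 0.322490).$$
We construct $z(t)\in\mathbb R^4$, with $0\le z\le\pi$, such that $a=|z|$ is a schedule and
$$-a'=\theta\cdot z,\qquad\int_0^1z_j\,dt\ge0.67\,\pi_j\quad\text{for each }j.$$

Given such a $z$, place $u$ in $S$ with probability $z_j(t)/\pi_j$ when $\Theta_u$ is in class $j$, and set $c=\Theta\mathbf 1_S$. Then (6.1) applies. An optimal plan for $f(\Theta)$, restricted to $S$, is feasible for $c$. For every $\Theta$, each $u$ lies in $S$ with time-averaged probability at least $0.67$. Hence $\mathrm{Val}(a)\ge0.67\,\mathbb Ef(\Theta)$, and Theorem 4.1 and Lemma 6.1 give the result.

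The construction has five phases. In each, $z$ moves along the segment from a vector $A$ to a vector $B$, at the speed prescribed by $-a'=\theta\cdot z$. Put $r_A=\theta\cdot A$, $r_B=\theta\cdot B$ and $d=|A|-|B|$. The phase lasts for time $\Delta$, and the integral of $z$ over it is $(\Delta-\omega)A+\omega B$, where
$$\Delta=\frac{d\ln(r_A/r_B)}{r_A-r_B},\qquad\omega=\frac{r_A\Delta-d}{r_A-r_B}.$$

| $100A$ | $100B$ | $r_A$ | $r_B$ | $\Delta$ | $\omega$ |
|---|---|---|---|---|---|
| (12, 12, 24, 52) | (0, 12, 24, 52) | 1 | 0.62557 | 0.15034 | 0.08102 |
| (0, 12, 24, 52) | (0, 0, 24, 52) | 0.62557 | 0.41749 | 0.23322 | 0.12445 |
| (10.2, 0, 13.8, 52) | (12, 0, 0, 52) | 0.62960 | 0.54213 | 0.20521 | 0.10516 |
| (12, 12, 0, 40) | (12, 12, 24, 0) | 0.71150 | 0.83231 | 0.20770 | 0.10114 |
| (12, 12, 24, 0) | (12, 12, 8, 0) | 0.83231 | 0.66577 | 0.21449 | 0.11123 |

The sum $|z|$ is continuous between phases. The fifth phase contains time $1$, where we stop. Indexing $\Delta$ and $\omega$ by phase, the four quantities $\int_0^1(1-z_j/\pi_j)\,dt$ are at most
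$$\begin{aligned}
\omega_1+\Delta_2+0.15(\Delta_3-\omega_3)&<0.3294,\\
\omega_2+\Delta_3&<0.3298,\\
0.425(\Delta_3-\omega_3)+\omega_3+(\Delta_4-\omega_4)+\tfrac23\omega_5&<0.3285,\\
\tfrac3{13}(\Delta_4-\omega_4)+\omega_4+1-(\Delta_1+\dots+\Delta_4)&<0.3294.
\end{aligned}$$
All four are below $0.33$, as required. ∎

### 6.2 Substitutes

Call $W:[0,\infty)\to[0,\infty)$ a **profile** if, for all $\ell_0\ge0$ and $\ell_1\in[0,\infty]$,
$$\mathbb Ef\big((\Theta\wedge\ell_1)\mathbf 1_{\{u:\Theta_u>\ell_0\}}\big)\ge\int_0^{\ell_1}W(\ell)e^{-\max\{\ell,\ell_0\}}d\ell.\tag{6.2}$$
The next lemma uses the truncation of [FM].

**Lemma 6.2.** *The function $a_\alpha$ is a schedule, and $\mathrm{Val}(a_\alpha)\ge\alpha\int_0^\infty W(\ell)e^{-\ell}d\ell$ for every profile $W$.*

*Proof.* Write $a=a_\alpha$ and $J(t,\ell)=\int_t^1\min\{1,a(s)e^\ell\}ds$. Since $J(0,\ell)\ge\int_0^1a=\alpha$, we have $a(0)=1$. Let $\ell_0(t)=-\ln a(t)$, and let $\ell_1(t)$ be the length of the initial interval $\{\ell:J(t,\ell)<\alpha\}$. Differentiating $a=T_\alpha a$ gives
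$$-a'(t)=\int_0^{\ell_1(t)}e^{-\max\{\ell,\ell_0(t)\}}d\ell .$$
This is at most $1$, and $a\ge1-\alpha>1/4$, so $a$ is a schedule. It is also the mean of each capacity in (6.2), so (6.1) applies. Finally, for each $\ell$,
$$\int_0^1\mathbf 1[J(t,\ell)<\alpha]\,e^{-\max\{\ell,\ell_0(t)\}}dt=\alpha e^{-\ell}.$$
Integrating (6.2) over $t$ proves the lemma. ∎

*Proof of Theorem 3.3(2).* The function $f$ is submodular. Indeed, let $X$ and $X'$ be optimal in (2.1) for $c$ and $c'$. Use the prices $X\wedge X'$ for $c\vee c'$, and $X\vee X'$ for $c\wedge c'$. Submodularity of the utilities and the rearrangement inequality give $f(c\vee c')+f(c\wedge c')\le f(c)+f(c')$.

The right derivative of $f$ in a direction $\mathbf 1_T$ is therefore $\sum_{u\in T}\partial_u^+f$: concavity gives one inequality and submodularity gives the other. Let $w_u(\ell)$ be $\partial_u^+f$ at the vector equal to $\ell$ at $u$ and to $\Theta\wedge\ell$ elsewhere. It is independent of $\Theta_u$. Lowering other coordinates cannot decrease $\partial^+_uf$. Integrating along $\ell\mapsto(\Theta\wedge\ell)\mathbf 1_S$ thus gives
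$$f\big((\Theta\wedge\ell_1)\mathbf 1_S\big)\ge\sum_{u\in S}\int_0^{\Theta_u\wedge\ell_1}w_u(\ell)\,d\ell,\tag{6.3}$$
with equality for $S=U$. Hence $W=\sum_u\mathbb Ew_u$ is a profile, and $\int W(\ell)e^{-\ell}d\ell=\mathbb Ef(\Theta)$. Apply Lemma 6.2, Theorem 4.1 and Lemma 6.1. ∎

We verify the examples of substitutes from Section 3. Put $N_s=\{u:p_{bu}>0,\ w_{bu}-X_u>s\}$. With unbounded patience, $h_b=\int_0^\infty\big(1-\prod_{u\in N_s}(1-p_{bu})\big)ds$. With common probability $p$ and patience $\ell_b$, the integrand is $1-(1-p)^{\min\{\ell_b,|N_s|\}}$. Both integrands are submodular in $N_s$, and hence in $X$. With unit patience, $h_b=\max_up_{bu}(w_{bu}-X_u)_+$, which is also submodular.

### 6.3 Vertex weights

*Proof of Theorem 3.3(3).* Theorem 4.1 lets us use the posterior policy of [DFM], whose argument we include. Realize the Poisson process so that $u$ is matched when its accumulated proposal rate $\ell_u$ reaches $\Theta_u$. Let $y(\Theta)$ be optimal for $f(\Theta)$. Given the history $\mathcal F_t$, play $\mathbb E[y(\Theta)\mid\mathcal F_t]$ on the free vertices.

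While $u$ is free, memorylessness shows that its rate is $1+\ell_u-D_t$, where
$$D_t=\mathbb E[\Theta_u-L_u(y(\Theta))\mid\mathcal F_t]\ge0.$$
The process $\phi_t=\mathbf 1[u\text{ is free}]\exp(-(1+\ell_u)(e^{1-t}-1))$ has drift $D_te^{1-t}\phi_t$, which is at most $D_te^{1-t}\exp(1-e^{1-t})$. Since $\mathbb ED_t=1-\mathbb EL_u(y(\Theta))$,
$$\mathbb P[u\text{ stays free}]=\mathbb E\phi_1\le e^{1-e}+(1-e^{1-e})\big(1-\mathbb EL_u(y(\Theta))\big).$$
So $u$ is matched with probability at least $(1-e^{1-e})\,\mathbb EL_u(y(\Theta))$. Sum with the vertex weights, and apply Theorem 4.1 and Lemma 6.1. ∎

## 7 A Tight Ratio for Vanishing Probabilities

### 7.1 Proving Theorem 3.4

Neither the definition of $\mathrm{Val}$ nor Lemma 6.2 requires identical distributions. We bound $\mathrm{Val}(a_\alpha)$ from below, and then attain it approximately in the ROM.

**A profile from the benchmark.** We generate the outcomes of probes from hidden thresholds, as in [MP]. A probe with probability $p$ adds $-\ln(1-p)$ to the level of its offline vertex $u$, and succeeds if the level crosses $\Theta_u$.

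Let $w_u(\ell)$ be the weight of the benchmark's probe which covers level $\ell$ in the run with $\Theta_u=\infty$, or zero if there is none. This is independent of $\Theta_u$. The real run agrees with that run until $u$ is matched, so
$$\mathrm{OPT}=\sum_u\int_0^\infty\mathbb Ew_u(\ell)\,e^{-\ell}d\ell.$$

Consider the string probed by one online vertex. Each of its probes adds at most $p/(1-\varepsilon)$ to a level, and its proposal probability in that string is at least $(1-\varepsilon)p$. The vertex's level increments, multiplied by $(1-\varepsilon)^2$, therefore form a vector in $P_b$.

Fix $\Theta$ and $S$. Keep only the levels below $\Theta_u\wedge\ell_1$ at vertices $u\in S$, and average over the types. The resulting plan proves (6.3), with its right side averaged over types and multiplied by $(1-\varepsilon)^2$. Thus $(1-\varepsilon)^2\sum_u\mathbb Ew_u$ is a profile, and
$$\mathrm{Val}(a_\alpha)\ge(1-\varepsilon)^2\alpha\,\mathrm{OPT}.\tag{7.1}$$

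**The online algorithm.** Split $[0,1]$ into $m$ equal windows $I_0,\dots,I_{m-1}$. With $\rho=-a_\alpha'/a_\alpha$, put $\rho_k=1/m+m\int_{I_k}\rho\le5$.

Consider the following process, starting from $S_0=U$. In window $k$, let $y^k$ be optimal for $f(\rho_k\mathbf 1_{S_k})$. Each triple $(i,b,u)$ rings at Poisson rate $y^k_{ibu}$, and dummy clocks raise the total rate at each $u\in S_k$ to $\rho_k$. The vertices of $S_k$ with no ring form $S_{k+1}$.

We use the real vertex $i$ to supply its first ring. Let $y_i(s)$ be its part of the plan in force at time $s$. If it arrives at time $t$, it plays with probability $g_i(t)=\exp(-\int_0^t|y_i(s)|ds)$, and a proposal counts as a ring. Given a ring history in which $i$ has not rung, the rate of $(i,b,u)$ is
$$\frac{g_i(t)\,y_{ibu}(t)}{1-\int_0^tg_i(s)|y_i(s)|ds}=y_{ibu}(t).$$
Simulating all later rings of $i$ and all dummy rings therefore reproduces the process. We accept a real proposal if it is the first ring at its offline vertex.

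We have $|y_i|\le\varepsilon$. Given $S_0,\dots,S_k$, the expected number of rings of $i$ before window $k$ is thus at most
$$\sum_{l<k}\frac{\varepsilon/m}{1-e^{-\rho_l/m}}\le2m^2\varepsilon .$$
Within window $k$, the triple $(i,b,u)$ rings before any other ring involving $i$ or $u$ with probability at least $e^{-6/m}y^k_{ibu}/m$. The window therefore earns at least $(1-2m^2\varepsilon)e^{-6/m}\,\mathbb Ef(\rho_k\mathbf 1_{S_k})/m$.

The set $S_k$ is a product sample, with density at least $e^{-1/m}a_\alpha(t)$ for every $t\in I_k$. Concavity of $f$ and restriction of plans give
$$\frac1m\mathbb Ef(\rho_k\mathbf 1_{S_k})\ge\int_{I_k}\mathbb Ef(\rho(t)\mathbf 1_{S_k})\,dt\ge e^{-1/m}\int_{I_k}\mathbb Ef\big(\rho(t)\mathbf 1_{S(a_\alpha(t))}\big)dt .$$
Sum over $k$, take $m=\lceil\varepsilon^{-1/3}\rceil$, and apply (7.1). ∎

### 7.2 Proving Theorem 3.5

Fix $m\ge2$, and let $N$ be a large multiple of $m$. There are $N$ offline vertices and $n=N^2$ arrivals, with types uniform on $\{0,\dots,m-1\}$. Put $q_j=j/m$. Type $0$ has no edges. Type $j\ge1$ has patience $q_jN$, and an edge of probability $1/(q_jn)$ and weight $w_j$ to every offline vertex. The instance is $(1/N)$-small and has substitutes.

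Offline, process the types in the order $m-1,\dots,1$, leaving each type once it has made $N/m$ matches. During stage $j$, at least $q_jN$ vertices are free. Each processed arrival can use its full patience, and succeeds with probability $(1-o(1))/N$. By binomial concentration, each type makes $(1-o(1))N/m$ matches in expectation as $N\to\infty$.

Suppose that every $w\ge0$ admits a $\Gamma$-competitive algorithm. The vectors of expected online match counts form a polytope. By the minimax theorem, a single algorithm then makes at least $cN/m$ expected matches of every type $j\ge1$, where $c=\Gamma-o(1)$.

For $t\in[(k-1)/n,k/n)$, let $\bar a(t)$ be the expected fraction of free vertices before arrival $k$. Let $z_j(t)$ be $nm/N$ times the probability that arrival $k$ has type $j$ and is matched. A union bound and Jensen's inequality give the first of the following relations, and counting matches gives the others:
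$$z_j\le\min\{1,\bar a/q_j\},\qquad\int_0^1z_j\ge c,\qquad\bar a(t)\le1+\frac1n-\frac1m\sum_j\int_0^tz_j .$$

Put $\theta=1-1/m$, $a=\theta\bar a$ and $c'=\theta^2c$. The case $j=m-1$ shows that $\int_0^1a\ge c'$. Define $z(t,q)=\theta z_j(t)$ for $q\in(q_{j-1},q_j]$, and $z(t,q)=a(t)$ for $q\in(\theta,1]$. Then $z\le\min\{1,a/q\}$, and $\int_0^1z(t,q)\,dt\ge c'$ for every $q$. Hence
$$(T_{c'}a)(t)\ge1-\int_0^1\!\!\int_0^tz\,ds\,dq\ge1-\theta\Big(1+\frac1n-\bar a(t)\Big)-\frac\theta m=a(t)+\frac1{m^2}-\frac\theta n\ge a(t).$$
Iterating $T_{c'}$ gives $a\le a_{c'}$, so $\int_0^1a_{c'}\ge c'$. Fact 3.1 now implies $c'\le\alpha$. For large $m$ and then large $N$, this contradicts $\Gamma>\alpha$. ∎

## 8 Conclusion and Open Problems

The statement we would most like is that $\alpha$ is the optimal ratio for all known i.d. instances with patience values in the ROM. We have proved its hardness half. We have proved its algorithmic half only for vanishing probabilities, and for i.i.d. instances with substitutes as $n\to\infty$.

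For general i.i.d. instances, the asymptotic ratio lies between $0.67$ and $\alpha$. For general i.d. instances, our improvement settles the question of [BM], but falls well short of the $0.641$ known without probing [CHLT]. An efficient version of Theorem 3.2 would also be of interest, since it would improve the $1-1/e$ approximation of [BM] for offline stochastic matching with one-sided patience.
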